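# Optimal maximum-norm and balanced-norm estimates for Galerkin approximations of reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard Galerkin method with continuous $Q_p$ elements for reaction–diffusion systems on $(0,1)^d$ with any number of independent small parameters. We prove an almost-best-approximation property in the maximum norm on all sufficiently fine tensor-product meshes, with no restriction on aspect ratios or grading. Combined with the one-ply construction of Franz and Roos, this also gives balanced-norm estimates. On an explicit mesh with $N$ cells per direction, the errors are $O(N^{-p-1})$ in the maximum norm and $O(N^{-p})$ in the balanced norm. These rates are uniform in all parameters and need no compatibility conditions or assumed solution decomposition.

## 1. Introduction

Let $\Omega=(0,1)^d$ and $E=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_\ell)$ with $0<\varepsilon_1\le\dots\le\varepsilon_\ell\le1$. Consider

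$$Lu:=-E^2\Delta u+A(x)u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$

Here $f\in L^\infty$, and $A$ is a real Lipschitz matrix function with $\xi\cdot A(x)\xi\ge\alpha|\xi|^2$ for some $\alpha>0$. We assume neither symmetry nor diagonal dominance.

In each coordinate direction take a partition of $[0,1]$ into at most $N$ cells, and let $h$ be the largest cell length. Let $V\subset H_0^1(\Omega)$ be the space of continuous piecewise $Q_p$ functions, $p\ge1$, on the product mesh. Let $u_h\in V^\ell$ be the Galerkin solution.

Throughout, $\|\cdot\|$ is the **maximum norm** and $\|\cdot\|_2$ is the $L^2$ norm. The balanced norm is

$$\|v\|_b^2=\sum_i\varepsilon_i\|\nabla v_i\|_2^2+\|v\|_2^2.$$

Unlike the energy norm, $\|\cdot\|$ and $\|\cdot\|_b$ give the boundary layers weight of order one. Constants in $\lesssim$ and $\approx$ never depend on $E$ or on the mesh.

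### Previous results

*Maximum norm.* Schatz and Wahlbin [16] proved almost best approximation for the scalar problem on quasi-uniform meshes; see also [10]. Such meshes do not resolve layers uniformly in $\varepsilon$. Kopteva [8, 9] noted that no such result is known for reasonably general strongly anisotropic meshes. She also showed that linear elements on anisotropic triangles can lose a full order.

On two-dimensional Shishkin meshes, the strongest higher-order pointwise result we know is that of Cheng, Wang and Stynes [4]. It concerns an LDG method for one equation. Its rates are nearly optimal if logarithmic factors and terms multiplied by the small parameter are disregarded.

Maximum-norm resolvent estimates beyond quasi-uniform meshes were obtained by Bakaev, Crouzeix and Thomée [1], under conditions on the mesh even in one dimension.

*Balanced norm.* For one equation on a Shishkin mesh, Roos and Schopf [15] proved the bound $N^{-1}(\ln N)^{3/2}$ for $p=1$. Franz and Roos [7] improved this to $(N^{-1}\ln N)^p$ for all $p$ and treated other S-type meshes, assuming a solution decomposition.

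For systems there are one-dimensional results for other methods: a $C^1$-spline method for equal parameters [11] and a weak Galerkin method [17]. Roos [13] discusses the difficulties that systems pose; see also [14, §4]. To our knowledge, a balanced estimate for the standard Galerkin method with independent parameters and variable coupling has remained open, even for $d=p=1$.

### New results

For a partition with nodes $x_j$ and cells $K_j=(x_{j-1},x_j)$ of length $h_j$, put

$$\Theta(\varepsilon)=\min_{a\le b}\Big\{\frac{x_a+1-x_{b-1}}{\varepsilon}+\sum_{j=a}^b\frac{\varepsilon}{h_j}\Big\}\ \ge2,$$

where $a,b$ are cell indices. Let $\Theta$ be the maximum of $\Theta(\varepsilon_i)$ over all $i$ and all directions. For the layer-adapted meshes below, $\Theta\lesssim N$.

**Theorem 1 (arbitrary tensor-product meshes).** There is $h_0>0$ such that the following holds whenever $h\le h_0$. For $\chi\in V^\ell$ put $\eta=\|u-\chi\|$ and $\mu=\|E\nabla(u-\chi)\|$. Then

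$$\|u-u_h\|\lesssim\eta\ln(2+\mu/\eta),\qquad \|u-u_h\|_b\lesssim\|u-\chi\|_b+\Theta^{1/2}\eta\ln(2+\mu/\eta).$$

Moreover, with $\eta_0=\inf_{\chi\in V^\ell}\|u-\chi\|$,

$$\|u-u_h\|\lesssim\eta_0\ln(2+\|f\|/\eta_0).$$

The constants and $h_0$ depend only on $d,\ell,p,\alpha$ and $\|A\|_{W^{1,\infty}}$.

Let $\rho=\rho(t)=\min(t,1-t)$ and $\varepsilon_{\ell+1}=1$. A partition *equidistributes* $M$ if $\int_{K_j}M=N^{-1}\int_0^1M$ for all $j$. In the next two theorems $N$ is even, the same partition is used in every direction, and $N\ge N_0$ with $N_0$ independent of $E$.

**Theorem 2 (unconditional optimal rates).** Let $A,f\in C^{p+1}(\overline\Omega)$, and let the partition equidistribute

$$M_{\rm alg}=\frac1\rho\sum_{m=1}^{\ell+1}\min\Big(\frac{\rho}{\varepsilon_m},\frac{\varepsilon_m}{\rho}\Big)^{1/(2p+2)}.$$

Then $\|u-u_h\|\lesssim N^{-p-1}$ and $\|u-u_h\|_b\lesssim N^{-p}$.

These orders are the best possible for elements of degree $p$, even for smooth solutions without layers.

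For the classical meshes, fix $\gamma>0$ and put

$$M_{\exp}=1+\sum_{m=1}^\ell\varepsilon_m^{-1}e^{-\gamma\rho/((p+1)\varepsilon_m)}.$$

The *Bakhvalov mesh* equidistributes $M_{\exp}$. For the *Shishkin mesh*, fix $\sigma\ge p+1$ and $q_m\in(0,1)$, and set

$$\tau_m=\sigma\gamma^{-1}\varepsilon_m\ln N,\qquad \lambda_{\ell+1}=\tfrac12,\qquad\lambda_m=\min(q_m\lambda_{m+1},\tau_m),\qquad\lambda_0=0.$$

With $N$ a multiple of $2\ell+2$, divide each $[\lambda_{m-1},\lambda_m]$ into $N/(2\ell+2)$ equal cells and reflect about $\frac12$.

We use the following derivative bounds, for all $k$ and all $m\ne k$:

$$|\partial_k^{p+1}u|\lesssim M(x_k)^{p+1},\qquad |E\partial_k^{p+1}u|\lesssim M(x_k)^{p},\qquad|E\partial_m\partial_k^{p+1}u|\lesssim M(x_k)^{p+1}. \tag{H}$$

**Theorem 3 (classical meshes).** Suppose (H) holds with $M=M_{\exp}$. On the Shishkin mesh,

$$\|u-u_h\|\lesssim(N^{-1}\ln N)^{p+1},\qquad\|u-u_h\|_b\lesssim(N^{-1}\ln N)^p.$$

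On the Bakhvalov mesh the same bounds hold without $\ln N$.

For $d\ge2$, this hypothesis in general requires compatible data. It covers the two standard settings:

* For $\ell=1$ and $d=2$, it follows directly from the usual decomposition [7, Assumption 2.1], with $\gamma=1$.
* Let $d=p=1$, $A,f\in C^2$, $a_{ii}>0$ and $\sum_{j\neq i}\|a_{ij}/a_{ii}\|<\zeta<1$. Linß and Madden [12] proved $|u''|\lesssim1+\sum_m\varepsilon_m^{-2}e^{-\gamma\rho/\varepsilon_m}$ with $\gamma^2=(1-\zeta)\min_{i,x} a_{ii}(x)$. Taking the geometric mean with $\varepsilon_i^2|u_i''|\lesssim1$ gives the second bound in (H).

### Method

Franz and Roos [7] treat the coarse region by the $L^\infty$-stable $L^2$ projection $P$ and the layer region by an energy argument. They join the two across a single ply of cells. With several parameters, the region that is coarse for $\varepsilon_1$ contains the layers of the other components, so $P$ no longer suffices.

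We replace $P$ by the discrete heat semigroup $e^{-t\Lambda}P$, $t\ge0$, and prove that it is $L^\infty$-stable on every tensor-product mesh (§2). This gives stability for the coupled system (§3). We then place one ply at each scale $\varepsilon_i$ (§4). Sections 5–7 deduce the theorems.

## 2. The discrete heat semigroup

For an integral operator $G$ with kernel $G(x,y)$, set

$$[G]_s=\sup_x\int|G(x,y)|\,(1+|x-y|/s)\,dy.$$

This norm dominates the $L^\infty$ operator norm, is submultiplicative, and decreases in $s$.

First let $d=1$. Let $P$ be the $L^2$ projection onto $V$, and define $\Lambda:V\to V$ by $(\Lambda v,w)=(v',w')$.

**Proposition 4.** On every partition, for $\operatorname{Re}z\ge0$ and $z\ne0$, the operator $G_z=(z+\Lambda)^{-1}P$ satisfies

$$[G_z]_{h+|z|^{-1/2}}\le C(p)/|z|.$$

*Proof.* Rescale so that $|z|=1$ and the interval is $(0,X)$. For an interval $J$ made of cells, put $b_J(v,w)=\int_J(v'\bar w'+zv\bar w)$. Then $b_J(v,v)$ lies in the cone $\mathcal C=\{r+sz:r,s\ge0\}$. For $r,s,r',s'\ge0$ we have

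$$|b_J(v,v)|\ge2^{-1/2}\|v\|_{H^1(J)}^2,\qquad \operatorname{Re}\big[(r+sz)\overline{(r'+s'z)}\big]\ge ss'\ge0. \tag{2.1}$$

Call a finite element function $v$ *harmonic on $J$* if $b_J(v,w)=0$ for all $w\in V$ supported in $\bar J$. By (2.1), there is exactly one harmonic function with given end values. Its $H^1(J)$ norm is at most $\sqrt2$ times that of any finite element function with those end values.

*Step 1: one cell.* On $K_j$, let $\varphi_\pm$ be harmonic with left value $1$ and right value $\pm1$. They are even and odd about the midpoint, so $b_{K_j}(\varphi_\pm,\varphi_\mp)=0$. Put $a_\pm=b_{K_j}(\varphi_\pm,\varphi_\pm)\in\mathcal C$.

Comparison with linear functions gives $\|\varphi_\pm\|_{H^1}^2\lesssim h_j+h_j^{-1}$. Hence

$$\|\varphi_\pm\|\lesssim1, \tag{2.2}$$

by integrating the derivative if $h_j<1$, and by an inverse inequality if $h_j\ge1$.

By (2.1), $|a_--a_+|\le|a_-+a_+|$. If $h_j\ge1$, then $|a_\pm|\lesssim h_j$ and

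$$|a_-+a_+|^2-|a_--a_+|^2=4\operatorname{Re}(a_+\bar a_-)\ge4\|\varphi_+\|_2^2\|\varphi_-\|_2^2\gtrsim h_j^2.$$

In that case $|a_--a_+|\le q|a_-+a_+|$ with $q=q(p)<1$.

*Step 2: decay.* Let $v\in V$ be harmonic on $(x_i,X)$, and write $v_j=v(x_j)$. For $j>i$,

$$v=\tfrac12(v_{j-1}+v_j)\varphi_++\tfrac12(v_{j-1}-v_j)\varphi_-\quad\text{on }K_j.$$

If $v_j\ne0$, test with the function that is $0$ to the left of $K_j$, equals $\frac12v_j(\varphi_+-\varphi_-)$ on $K_j$, and equals $v$ to the right. This gives

$$(a_++a_-+Y)v_j=(a_--a_+)v_{j-1},\qquad Y=4b_{(x_j,X)}(v,v)/|v_j|^2\in\mathcal C.$$

By (2.1), $|a_++a_-+Y|\ge|a_++a_-|$. Therefore

$$|v_j|\le|v_{j-1}|,\qquad\text{and}\qquad|v_j|\le q|v_{j-1}|\ \text{ if }h_j\ge1. \tag{2.3}$$

Next let $J=(x_r,x_s)$, $r\ge i$, consist of cells shorter than $1$, with $|J|\ge2$. Compare $v$ on $(x_r,X)$ with the function that falls linearly from $v_r$ to $0$ at a node in $[x_r+1,x_r+2]$ and vanishes afterwards. With (2.3) and an inverse inequality,

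$$|J|\,|v_s|^2\le\sum_{j=r+1}^sh_j|v_j|^2\lesssim\|v\|_{H^1(x_r,X)}^2\lesssim|v_r|^2.$$

So there is $T_0=T_0(p)\ge2$ such that $|v_s|\le\frac12|v_r|$ whenever $|J|\ge T_0$.

Put $m_j=\min(1,h_j)$. A block of consecutive cells with $\sum m_j\ge T_0$ either contains a cell of length at least $1$ or is an interval $J$ as above. Across such a block, $|v_j|$ drops by the factor $\max(q,\frac12)$. Let $d_{ij}$ be the sum of the $m_n$ for $n$ between $i$ and $j$ inclusive. Then $|v_j|\lesssim e^{-cd_{ij}}|v_i|$ with $c=c(p)>0$. The same argument works to the left.

*Step 3: the kernel.* Let $g$ be supported in $K_j$ with $\|g\|\le1$, and put $v=G_zg$. The Sobolev and inverse inequalities, followed by (2.1), give

$$\max(1,h_j)\|v\|_{L^\infty(K_j)}^2\lesssim\|v\|_{H^1(0,X)}^2\lesssim h_j\|v\|_{L^\infty(K_j)}.$$

Thus $\|v\|_{L^\infty(K_j)}\lesssim m_j$. Since $v$ is harmonic on each side of $K_j$, Step 2 and (2.2) apply. Taking the supremum over $g$, we get

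$$\int_{K_j}|G_z(x,y)|\,dy\lesssim m_je^{-cd_{ij}}\qquad(x\in K_i).$$

For $x\in K_i$ and $y\in K_j$ we have $|x-y|\le(1+h)d_{ij}$. Finally, $\sum_jm_j(1+d_{ij})e^{-cd_{ij}}\lesssim1$, because on each side of $i$ this is a Riemann sum with steps at most $1$. ∎

Now let $d$ be arbitrary. A subscript $k$ indicates a one-dimensional operator acting in $x_k$. The $L^2$ projection onto $V$ is $P=\prod_kP_k$, and $\Lambda=\sum_k\Lambda_k$ satisfies $(\Lambda v,w)=(\nabla v,\nabla w)$ on $V$. Hence

$$T(t):=e^{-t\Lambda}P=\prod_kT_k(t),\qquad T_k(t)=e^{-t\Lambda_k}P_k.$$

**Corollary 5.** On every tensor-product mesh and for all $t>0$,

$$[T(t)]_{h+\sqrt t}\lesssim1,\qquad\|\Lambda_kT(t)g\|\lesssim t^{-1}\|g\|,\qquad\|T(t)g\|\lesssim t^{-d/4}\|g\|_2. \tag{2.4}$$

*Proof.* Let $d=1$. Use the series $G_z=\sum_{n\ge0}(z_0-z)^nG_{z_0}^{n+1}$ with $z_0=\pm i|z|$. It extends Proposition 4 to a sector $|\arg z|\le\pi/2+\theta_0$ with $\theta_0=\theta_0(p)>0$.

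Let $\Gamma$ be the boundary of the part of this sector where $|z|\ge1/t$. The formulas

$$T(t)=\frac1{2\pi i}\int_\Gamma e^{tz}G_z\,dz,\qquad\Lambda T(t)=-T'(t)$$

give the first two bounds. For $v=T(t)g$, the spectral theorem gives $\|v\|^2\le2\|v\|_2\|v'\|_2\lesssim t^{-1/2}\|g\|_2^2$, which is the third.

For $d>1$ the kernel is the product of the one-dimensional kernels, so the bounds multiply. ∎

Letting $t\to0$ recovers the known bound $\|Pg\|\lesssim\|g\|$ of [5].

## 3. Stability of the coupled system

The following lemma uses a Gramian argument familiar from control theory; compare [3].

**Lemma 6.** Let $A_0=A(x_0)$, $B=E^{-1}A_0E^{-1}$ and $Z(t)=E^{-1}e^{-tB}E^{-1}$. Then

$$\int_0^\infty|Z(t)|\,dt\le\frac\ell\alpha,\qquad\int_0^\infty e^{-\lambda t}Z(t)\,dt=(\lambda E^2+A_0)^{-1}\quad(\lambda\ge0).$$

*Proof.* If $y'=-By$, then $(|y|^2)'\le-2\alpha|E^{-1}y|^2$. Integrate, and sum over an orthonormal basis of initial values. In the Frobenius norm, this gives $\int_0^\infty|E^{-1}e^{-tB}|^2dt\le\ell/(2\alpha)$. The same holds for $B^T$.

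Now apply the Cauchy–Schwarz inequality to $Z(2t)=(E^{-1}e^{-tB})(e^{-tB}E^{-1})$. The second formula follows from $E(\lambda+B)E=\lambda E^2+A_0$. ∎

Define $L_hv=E^2\Lambda v+P(Av)$ on $V^\ell$, so that $L_hu_h=Pf$.

**Proposition 7.** There is $h_0>0$ such that, for $h\le h_0$ and all $v\in V^\ell$,

$$\|v\|+\|E^2\Lambda v\|\lesssim\|L_hv\|.$$

*Proof.* Put $g=L_hv$. Coercivity and the stability of $P$ give

$$\|v\|_2\lesssim\|g\|,\qquad\|E^2\Lambda v\|\lesssim\|g\|+\|v\|. \tag{3.1}$$

Choose $x_0$ with $|v(x_0)|=\|v\|$, and let $\omega\ge1$. Then

$$\big(E^2(\Lambda+\omega)+A_0\big)v=P\big[g+\omega E^2v+(A_0-A)v\big].$$

Diagonalising $\Lambda$ and using Lemma 6, we obtain

$$v=\int_0^\infty e^{-\omega t}Z(t)T(t)\big[g+\omega E^2v+(A_0-A)v\big]dt.$$

Since $|A_0-A(y)|\lesssim|x_0-y|$, the first bound in (2.4) gives

$$|T(t)[(A_0-A)v](x_0)|\lesssim(h+\sqrt t)\|v\|.$$

Evaluating the representation of $v$ at $x_0$ therefore yields

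$$\|v\|\lesssim\|g\|+\omega\|E^2v\|+(h+\omega^{-1/2})\|v\|.$$

Fix $\omega$ large and $h_0$ small enough to absorb the last term.

For $w=E^2v$ and $\tau>0$ we have $w=T(\tau)w+\int_0^\tau T(t)\Lambda w\,dt$. By (2.4) and (3.1),

$$\|E^2v\|\lesssim\tau^{-d/4}\|g\|+\tau(\|g\|+\|v\|).$$

A small fixed $\tau$ gives $\|v\|\lesssim\|g\|$, and (3.1) completes the proof. ∎

Galerkin solutions on uniform meshes converge in $L^2$ as $h\to0$. Hence

$$\|v\|\lesssim\|Lv\|\qquad\text{if }v\in H_0^1(\Omega)^\ell,\ Lv\in L^\infty. \tag{3.2}$$

This also holds for every principal subsystem of (1.1), since principal submatrices of $A$ satisfy the same hypotheses.

We shall use the standard interior estimate on concentric balls,

$$r\|\nabla v\|_{L^\infty(B_{r/2})}+r^{3/2}|\nabla v|_{C^{0,1/2}(B_{r/2})}\lesssim\|v\|_{L^\infty(B_r)}+r^2\|\Delta v\|_{L^\infty(B_r)}. \tag{3.3}$$

Extend $u$ to $\mathbb R^d$ by odd reflections and take $r=\varepsilon_i$. By (3.2) and (1.1), $u\in C^1(\overline\Omega)$ and

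$$\|u\|+\varepsilon_i\|\nabla u_i\|+\varepsilon_i^{3/2}|\nabla u_i|_{C^{0,1/2}}\lesssim\|f\|. \tag{3.4}$$

## 4. One ply at each scale

**Proposition 8.** For $h\le h_0$ and $v\in V^\ell$, we have $\|v\|_b\lesssim\Theta^{1/2}\|L_hv\|$.

*Proof.* Fix $\varepsilon=\varepsilon_i$. First let $w$ be a scalar finite element function of one variable that vanishes at $0$ and $1$. Let $a\le b$ attain $\Theta(\varepsilon)$. The cells $K_a$ and $K_b$ are the plies.

Following [7], define a continuous function $\tilde w$ as follows. It equals $w$ outside $J=(x_{a-1},x_b)$. On $J$ it is piecewise linear and vanishes at the interior nodes of $J$. Then $\|\tilde w\|\le\|w\|$, and the support of $\tilde w$ has measure at most $x_a+1-x_{b-1}$.

The identity $(w',\tilde w')=(\Lambda w,\tilde w)$ and inverse inequalities on the plies give

$$\int_{(0,1)\setminus J}|w'|^2\lesssim(x_a+1-x_{b-1})\|\Lambda w\|\|w\|+(h_a^{-1}+h_b^{-1})\|w\|^2.$$

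Also $\int_J|w'|^2\lesssim\|w\|^2\sum_{j=a}^bh_j^{-1}$. Therefore

$$\varepsilon\|w'\|_2^2\lesssim\Theta\,\|w\|\big(\|w\|+\varepsilon^2\|\Lambda w\|\big).$$

In $d$ dimensions, apply this to $T(t)g$ on each line parallel to a coordinate axis, and integrate over the other variables. By (2.4),

$$\varepsilon\|\nabla T(t)g\|_2^2\lesssim\Theta\,(1+\varepsilon^2/t)\|g\|^2.$$

Take $g=v_i+\varepsilon^2\Lambda v_i$, so that $v_i=\int_0^\infty e^{-s}T(\varepsilon^2s)g\,ds$. Since $e^{-s}(1+1/s)^{1/2}$ is integrable,

$$\varepsilon_i^{1/2}\|\nabla v_i\|_2\lesssim\Theta^{1/2}\big(\|v_i\|+\varepsilon_i^2\|\Lambda v_i\|\big).$$

Proposition 7 completes the proof. ∎

## 5. Proof of Theorem 1

We use tensor products of one-dimensional Ritz projections, as in [6]. For $w\in C[0,1]$, let $Rw$ be the continuous piecewise polynomial of degree $p$ with the same nodal values as $w$ and the same moments of degree at most $p-2$ on each cell.

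The operator $R$ is a projection and is $L^\infty$-stable on each cell. For Lipschitz $w$ we have $(Rw)'=Qw'$, where $Q$ is the cellwise $L^2$ projection onto polynomials of degree $p-1$. The operator $Q$ is stable in $L^1$ and $L^\infty$ on each cell.

For Lipschitz $w$ vanishing at $0$ and $1$, we claim that

$$\|\Lambda T(t)Rw\|\lesssim\min\big(t^{-1}\|w\|,\ t^{-1/2}\|w'\|\big). \tag{5.1}$$

The first bound follows from (2.4). For the second, mollify the odd periodic extension of $w$ with an even kernel at scale $\sqrt t$. The result $w_t$ vanishes at $0$ and $1$, and

$$\|w-w_t\|\lesssim\sqrt t\,\|w'\|,\qquad\|w_t''\|\lesssim t^{-1/2}\|w'\|.$$

Apply the first bound to $w-w_t$, and use $\Lambda Rw_t=-Pw_t''$. This proves (5.1).

In $d$ dimensions, write $R=\prod_kR_k$ and $R_k^c=\prod_{m\ne k}R_m$. Put $e=u-\chi$, and define $r\in V^\ell$ by $(r,v)=(\nabla e,\nabla v)$ for all $v\in V^\ell$. Then

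$$r=\sum_kP\Lambda_kR_ke,\qquad T(t)r=\sum_k\Big(\prod_{m\ne k}T_m(t)\Big)\Lambda_kT_k(t)R_ke. \tag{5.2}$$

Define $\zeta\in V^\ell$ by the uncoupled equations $E^2\Lambda\zeta+\zeta=E^2r$. Testing the $i$th equation with $\zeta_i$ gives $\|\nabla\zeta_i\|_2\le\|\nabla e_i\|_2$.

Moreover, $\zeta_i=\int_0^\infty \exp(-t/\varepsilon_i^2)\,T(t)r_i\,dt$. Use (5.1) and (5.2), and substitute $t=\varepsilon_i^2s$:

$$\|\zeta\|\lesssim\int_0^\infty \exp(-s)\min\Big(\frac\eta s,\frac\mu{\sqrt s}\Big)ds\lesssim\eta\ln(2+\mu/\eta).$$

The last step follows by splitting the integral at $s=\min(1,\eta^2/\mu^2)$.

Galerkin orthogonality reads $L_h(u_h-\chi)=E^2r+P(Ae)$. Hence $\xi=u_h-\chi-\zeta$ satisfies

$$L_h\xi=\zeta+P\big(A(e-\zeta)\big).$$

Since $u-u_h=e-\zeta-\xi$, Propositions 7 and 8 give

$$\|u-u_h\|\lesssim\eta+\|\zeta\|,\qquad\|u-u_h\|_b\lesssim\|e\|_b+\Theta^{1/2}(\eta+\|\zeta\|). \tag{5.3}$$

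This proves the first two assertions.

For the last assertion take $\chi=Ru$. Then $\eta\lesssim\eta_0$. Also $\mu\lesssim\|f\|$, by (3.4) and $\partial_kRu=Q_kR_k^c\partial_ku$. The function $\eta\ln(2+\mu/\eta)$ increases in both variables, which gives the result. ∎

For $\chi=Ru$ there is also a bound without a logarithm. In this case $R_ke=R_k(I-R_k^c)u$. Insert this in (5.2) and use only the second bound in (5.1). We obtain

$$\eta+\|\zeta\|\lesssim\eta_R:=\|u-Ru\|+\sum_k\|(I-R_k^c)E\partial_ku\|. \tag{5.4}$$

## 6. Layer-adapted meshes

**Lemma 9.** Let $M\ge1$ be symmetric about $\frac12$ and nonincreasing on $(0,\frac12]$, with $\int_0^1M\lesssim1$. Suppose that (H) holds, that $\frac12$ is a node, and that $\delta:=\max_j\int_{K_j}M\le h_0$. Then

$$\|u-u_h\|\lesssim\delta^{p+1},\qquad\|u-u_h\|_b\lesssim\delta^p+(N+\Theta)^{1/2}\delta^{p+1}.$$

*Proof.* Note that $h\le\delta\le h_0$. We use de Boor's argument [2]. On a cell $K=(a,b)\subset(0,\frac12)$, monotonicity gives $(s-a)M(s)\le\delta$.

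Suppose $|g^{(n)}|\le M^n$, and let $\pi$ be the Taylor polynomial of $g$ of degree $n-1$ at $b$. The integral form of the remainder gives

$$\|g-\pi\|_{L^\infty(K)}\le\|(g-\pi)'\|_{L^1(K)}\le\int_K(s-a)^{n-1}M(s)^nds\le\delta^{n-1}\int_KM. \tag{6.1}$$

Cells in $(\frac12,1)$ are treated symmetrically.

By (H) and (6.1), both $\|(I-R_k)u\|$ and, for $m\ne k$, $\|(I-R_k)E\partial_mu\|$ are $\lesssim\delta^{p+1}$. Telescoping the products of the $R_k$ gives

$$\eta_R+\|(I-R_k^c)u\|\lesssim\delta^{p+1}.$$

Next write $\partial_k(u-Ru)=y+y^*$, where

$$y=(I-Q_k)\partial_ku,\qquad y^*=\partial_kR_k(I-R_k^c)u=Q_k(I-R_k^c)\partial_ku.$$

Applying (6.1) to $E\partial_ku$ with $n=p$ gives $\|Ey\|\lesssim\delta^p$. Applying it to $u$ with $n=p+1$ and summing over the cells gives $\|y\|_{L^1}\lesssim\delta^p$.

The second formula for $y^*$ gives $\|Ey^*\|\lesssim\delta^{p+1}$. The first formula and an inverse inequality on each of the $N$ cells give $\|y^*\|_{L^1}\lesssim N\delta^{p+1}$.

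Since $\varepsilon_i\|w_i\|_2^2\le\|\varepsilon_iw_i\|\,\|w_i\|_{L^1}$ for every $w$, it follows that

$$\|u-Ru\|_b\lesssim\delta^p+N^{1/2}\delta^{p+1}.$$

Now apply (5.3) and (5.4). ∎

Both $M_{\exp}$ and $M_{\rm alg}$ satisfy the conditions on $M$. For $M_{\rm alg}$, use $\int_0^\infty\rho^{-1}\min(\rho/\varepsilon,\varepsilon/\rho)^\theta d\rho=2/\theta$.

**Lemma 10.** The two equidistributed meshes satisfy $\delta\lesssim N^{-1}$. The Shishkin mesh, with $M=M_{\exp}$, satisfies $\delta\lesssim N^{-1}\ln N$. For all three, $\Theta\lesssim N$.

*Proof.* The first statement is immediate.

On the Shishkin mesh, cells in $[\lambda_{n-1},\lambda_n]$ have length $\approx\lambda_n/N$. Consider the integral of the $m$th exponential term of $M_{\exp}$ over such a cell.

* If $\lambda_{n-1}\ge\tau_m$, the integral is $\lesssim N^{-\sigma/(p+1)}\le N^{-1}$.
* If $\lambda_{n-1}<\tau_m$, then $\lambda_n\lesssim\tau_m$. This is clear for $n\le m$. For $n>m$ we have $\lambda_{n-1}<\tau_{n-1}$, so $\lambda_n=\lambda_{n-1}/q_{n-1}$. The integral is therefore $\lesssim\tau_m/(N\varepsilon_m)\lesssim N^{-1}\ln N$.

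It remains to bound $\Theta$. All three meshes are symmetric and satisfy $h_j\lesssim h_{j'}$ for $j\le j'\le N/2$. For each $i$ they also contain a cell with

$$\varepsilon_i/N\lesssim h_j\le C_0\varepsilon_i.$$

For the Shishkin mesh this follows from $\varepsilon_i\lesssim\lambda_i\lesssim\varepsilon_i\ln N$. For the other two, $M\approx1/\varepsilon_i$ on $[\varepsilon_i/4,\varepsilon_i/2]$. So for $N\ge N_0$ this interval contains a cell, and that cell has length $\approx\varepsilon_i/N$.

Let $a$ be the last index $\le N/2$ with $h_a\le C_0\varepsilon_i$, and put $b=N+1-a$. Then $x_a=1-x_{b-1}\lesssim N\varepsilon_i$ and $h_a=h_b\gtrsim\varepsilon_i/N$. Also $h_j>C_0\varepsilon_i$ for $a<j<b$. Hence $\Theta(\varepsilon_i)\lesssim N$. ∎

In all three cases $N^{1/2}\delta\lesssim1$. Lemmas 9 and 10 therefore prove **Theorem 3**. They also reduce Theorem 2 to verifying (H) for $M_{\rm alg}$.

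## 7. Derivative bounds without compatibility conditions

**Proposition 11.** Let $A,f\in C^{p+1}(\overline\Omega)$, and put

$$\Phi(\rho)=\sum_{m=1}^{\ell+1}\min(\rho/\varepsilon_m,\varepsilon_m/\rho)^{1/2}.$$

For every $k$ and $1\le j\le p+1$, with $\rho=\rho(x_k)$,

$$|\partial_k^ju(x)|+|E\nabla\partial_k^ju(x)|\lesssim\rho^{-j}\Phi(\rho).$$

*Proof.* Fix $k$ and $t\in(0,1)$. Put $\rho=\rho(t)$ and $D=\rho\,\partial_k$, so $D$ has a constant coefficient. For $0<s<1$, let $\|\cdot\|_{(s)}$ be the maximum norm on the slab

$$\Sigma_s=\{x\in\Omega:|x_k-t|<s\rho\}.$$

Call $w$ *admissible* if, on every $\Sigma_s$, it belongs to $H^1$, it vanishes on $\partial\Sigma_s\cap\partial\Omega$, and $w$ and $Lw$ are bounded. After odd reflection in the variables $x_m$, $m\ne k$, estimate (3.3) applies to $w$ on all balls in the resulting infinite slabs.

These reflections commute with $D$. Interior regularity and differentiation of (1.1) therefore show inductively that $D^ju$ is admissible for $j\le p+1$, and that

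$$|LD^ju|\lesssim\rho\Big(1+\sum_{n<j}|D^nu|\Big)\qquad(1\le j\le p+1). \tag{7.1}$$

Split the components into $F=\{i:\varepsilon_i\le\rho\}$ and its complement $S$. Put $\kappa=\max_{i\in F}\varepsilon_i/\rho\le1$. Maxima over empty sets are zero.

*Step 1: a local estimate.* Let $w$ be admissible, $s<s'<1$ and $\beta=s'-s$. Take a standard cutoff $\psi(x_k)$ that equals $1$ on $\Sigma_s$ and vanishes outside $\Sigma_{s+\beta/2}$. Apply (3.2) for the subsystem $F$ to $\psi w_F$:

$$\|w_F\|_{(s)}\lesssim\|Lw\|_{(s')}+\|w_S\|_{(s')}+\max_{i\in F}\Big(\frac{\varepsilon_i^2}{\beta\rho}\|\nabla w_i\|_{(s+\beta/2)}+\frac{\varepsilon_i^2}{\beta^2\rho^2}\|w_i\|_{(s')}\Big).$$

For $0<\tau\le\frac12$ and $i\in F$, estimate (3.3) with $r=\tau\beta\varepsilon_i$ gives

$$\|\nabla w_i\|_{(s+\beta/2)}\lesssim\frac{\|w_i\|_{(s')}}{\tau\beta\varepsilon_i}+\frac{\tau\beta}{\varepsilon_i}\big(\|w\|_{(s')}+\|Lw\|_{(s')}\big).$$

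Hence, with a constant independent of $s$, $s'$ and $\tau$,

$$\|w\|_{(s)}\lesssim\|Lw\|_{(s')}+\|w_S\|_{(s')}+\frac1{\tau\beta^2}\max_{i\in F}\frac{\varepsilon_i}\rho\|w_i\|_{(s')}+\tau\kappa\|w\|_{(s')}. \tag{7.2}$$

*Step 2: gaining a derivative.* Let $v$ and $Dv$ be admissible, and fix $s<s'<1$. We claim that

$$\|Dv\|_{(s)}\lesssim Y:=\|v\|_{(s')}+\|Lv\|_{(s')}+\|LDv\|_{(s')}, \tag{7.3}$$

with a constant depending on $s'-s$.

Put $s''=(s+s')/2$. Estimate (3.3) with $r=(s'-s'')\min(\varepsilon_i,\rho)$ gives $\min(\varepsilon_i,\rho)\|\nabla v_i\|_{(s'')}\lesssim Y$. Thus $w=Dv$ satisfies

$$\|w_S\|_{(s'')}+\max_{i\in F}\frac{\varepsilon_i}{\rho}\|w_i\|_{(s'')}\lesssim Y.$$

For a small fixed $\tau$, (7.2) becomes

$$\|w\|_{(a)}\le\tfrac12\|w\|_{(b)}+C(b-a)^{-2}Y\qquad(s\le a<b\le s'').$$

Iterate along a sequence increasing from $s$ to $s''$ whose gaps decrease geometrically with ratio $3/4$. The resulting series converges because $\frac12\cdot\frac{16}9<1$. The remainder tends to zero because $\|w\|_{(s'')}<\infty$. This proves (7.3).

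*Step 3: bounds for $D^ju$.* All bounds in this step hold on $\Sigma_s$ for each fixed $s<1$. Starting from $\|u\|\lesssim1$, induction with (7.1) and (7.3) gives

$$|D^ju|\lesssim1,\qquad|LD^ju|\lesssim\rho\qquad(1\le j\le p+1). \tag{7.4}$$

By (3.4), $|Du_i|\lesssim\rho/\varepsilon_i$. So (7.2) with $w=Du$ and $\tau=\frac12$ gives

$$|Du|\lesssim\rho+\max_{i\in S}\frac\rho{\varepsilon_i}+\kappa\lesssim\Phi(\rho).$$

Applying (7.3) to $v=Du,\dots,D^pu$ in turn, we obtain

$$|D^ju|\lesssim\Phi(\rho)\qquad(1\le j\le p+1). \tag{7.5}$$

*Step 4: gradients.* Let $x_k=t$. If $i\in F$, apply (3.3) to $D^ju_i$ with $r=\varepsilon_i/2$. With (7.4) and (7.5), this gives $\varepsilon_i|\nabla D^ju_i(x)|\lesssim\Phi(\rho)$.

If $i\in S$, let $y$ be $u_i$ minus its affine Taylor polynomial at $x$. On $B_{\rho/2}(x)$, estimates (3.4) and (7.4) give

$$|y|\lesssim(\rho/\varepsilon_i)^{3/2},\qquad\rho^2|\Delta D^ny|\lesssim(\rho/\varepsilon_i)^2\quad(0\le n\le p+1).$$

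Apply (3.3) to $y,Dy,\dots,D^{p+1}y$ on successively halved balls. Since $\rho<\varepsilon_i$, this yields $\rho|\nabla D^jy(x)|\lesssim(\rho/\varepsilon_i)^{3/2}$. For $j\ge1$ we have $\nabla D^jy=\nabla D^ju_i$. Hence

$$\varepsilon_i|\nabla D^ju_i(x)|\lesssim(\rho/\varepsilon_i)^{1/2}\le\Phi(\rho).$$

Dividing these bounds and (7.5) by $\rho^j$ proves the proposition. ∎

**Proof of Theorem 2.** For $1\le j\le p+1$ we have $j/(2p+2)\le\frac12$, so $\rho^{-j}\Phi(\rho)\lesssim M_{\rm alg}^j$. Proposition 11 with $j=p$ and $j=p+1$ therefore gives (H) for $M=M_{\rm alg}$. Lemmas 9 and 10 complete the proof. ∎
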